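\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}

\begin{document}

\title[Stein fillings and products of two Dehn twists]{Stein fillings of homology $3$-spheres and \\ products of two Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oba asserted that a Stein fillable contact structure on an integral homology $3$-sphere has only one Stein filling up to diffeomorphism, provided that it is supported by an open book whose page is a $4$-holed sphere.
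In this article we show that the assertion is false: infinitely many such contact manifolds have two Stein fillings which are not diffeomorphic.
We also give a short proof of a corrected statement.
Every filling is the $4$-disk or a Mazur type manifold, the filling is unique up to homeomorphism, and it is unique up to diffeomorphism whenever an explicit Diophantine equation has no positive solution.
\end{abstract}


\maketitle

\section{Introduction.}

A \textit{contact structure} on an oriented $3$-manifold $M$ is the kernel $\xi$ of a $1$-form $\alpha$ with $\alpha\wedge d\alpha>0$.
A \textit{Stein filling} of $(M,\xi)$ is a compact Stein domain of complex dimension two whose boundary, with its field of complex tangencies, is $(M,\xi)$.
By work of Giroux \cite{Gi}, contact structures can be described by open book decompositions, and many questions about fillings become questions about Dehn twists.

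One such question is whether a filling is unique.
Eliashberg \cite{El} answered it affirmatively for $S^3$, and McDuff \cite{Mc} and Lisca \cite{Li} classified the fillings of the standard lens spaces.
Plamenevskaya and Van Horn-Morris \cite{PV} and Kaloti and Li \cite{KL} proved uniqueness theorems by factorizing monodromies of planar open books.
In the opposite direction, Baykur \cite{Ba} found a planar open book with six binding components and infinitely many Stein fillings.
Exotic pairs of contractible manifolds were constructed by Akbulut and Ruberman \cite{AR}, and exotic pairs of Mazur type by Hayden, Mark and Piccirillo \cite{HMP}.
Exotic contractible Stein fillings of a fixed contact manifold appear in \cite[Theorem 3.2]{H4}.

Let $\Sigma_{0,4}$ be the $4$-holed sphere.
The main theorem of Oba \cite[Theorem 1.1]{Ob} concerns a Stein fillable contact structure on an integral homology $3$-sphere which is supported by an open book with page $\Sigma_{0,4}$.
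It asserts that the Stein filling is unique up to diffeomorphism, and that it is $D^4$ or a manifold of \textit{Mazur type}.
The latter means a contractible $4$-manifold, with boundary other than $S^3$, built from one handle of each of the indices $0$, $1$ and $2$.

In this article we show that Oba's theorem cannot be proved at its stated strength, because the uniqueness assertion is false.

\begin{theorem}\label{thm: counter}
There are infinitely many integral homology $3$-spheres $M$ with a contact structure $\xi$ such that $\xi$ is supported by an open book decomposition with page $\Sigma_{0,4}$, and $(M,\xi)$ has two Stein fillings which are not diffeomorphic, even if orientations are ignored.
\end{theorem}

The next theorem is a corrected version.
We write $t_a$ for the right-handed Dehn twist along a curve $a$, and $i(a,b)$ for the geometric intersection number.

\begin{theorem}\label{thm: true}
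Let $\xi$ be a Stein fillable contact structure on an integral homology $3$-sphere $M$, supported by an open book decomposition $(\Sigma_{0,4},\varphi)$.
\begin{enumerate}
\item Every Stein filling of $(M,\xi)$ is diffeomorphic to $D^4$ if $M\cong S^3$, and is of Mazur type otherwise. Any two Stein fillings are homeomorphic.
\item If $M\not\cong S^3$, then $\varphi=t_\delta t_vt_w$, where $\delta$ is parallel to the boundary and $i(v,w)=2n$ with $n$ odd. The Stein filling is unique up to diffeomorphism if
\begin{equation}\label{eq: dioph}
x^2+2nxy+y^2=n^2
\end{equation}
has no solution in positive integers. This is the case if no prime factor of $n$ is congruent to $1$ modulo $4$.
\end{enumerate}
\end{theorem}

Both theorems are approached, as in \cite{PV,KL,Ob}, through the following result.

\begin{theorem}[Wendl {\cite[Theorem 1]{We}}]\label{thm: Wendl}
If $\xi$ is supported by a planar open book $(\Sigma,\varphi)$, then every Stein filling of $(M,\xi)$ is diffeomorphic to the Lefschetz fibration over the disk given by a factorization of $\varphi$ into right-handed Dehn twists along homologically non-trivial curves.
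\end{theorem}

The reduction to three Dehn twists and the handle cancellation in Theorem \ref{thm: true} are due to Oba.
Our proof of the reduction is a determinant computation, which replaces the two obstructions to planarity used in \cite{Ob}.
Theorem \ref{thm: counter} comes from the identity
\begin{equation}\label{eq: identity}
A\cdot(B^{-1}A)\,B\,(B^{-1}A)^{-1}=(AB^{-1})\,A\,(AB^{-1})^{-1}\cdot B,
\end{equation}
valid in any group.
If $A$ and $B$ are Dehn twists, it gives two factorizations of one mapping class into two Dehn twists.
This phenomenon is not new: for the modular group it was analysed by Degtyarev and Salepci \cite{DS}, and Auroux \cite{Au} used inequivalent factorizations in $SL(2;\Z)$ to produce different Stein fillings.
The work lies in distinguishing the two resulting $4$-manifolds.
Following the strategy of Akbulut \cite{Ak}, we find a knot which bounds a disk in only one of them; our obstruction rests on a computation of Lekili \cite{Le}.
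As in \cite{AR}, we then control the symmetries of the boundary by hyperbolic geometry.

Theorem \ref{thm: counter} also shows that \cite[Corollary 1.4]{Ob}, read as uniqueness of the minimal symplectic filling, fails.

\begin{corollary}\label{cor}
The contact manifolds of Theorem \ref{thm: counter} have two minimal symplectic fillings which are homeomorphic but not diffeomorphic.
\end{corollary}

Section 2 fixes notation and states the results that we quote.
In Section 3 we first study handle decompositions, next factorizations and slice curves, and then the examples and their symmetries.
The main results are proved at the end of that section.
All manifolds and disks are smooth, and we use \cite{GS} for Kirby calculus.

\section{Preliminaries.}

\subsection{Mapping class groups.}\label{sec: MCG}

We regard $\Sigma=\Sigma_{0,4}$ as the quotient of $\mathbb{R}^2$ by the maps $z\mapsto\pm z+\lambda$, $\lambda\in\Z^2$, with small disks about the four cone points removed; see \cite[Section 2.2.5]{FM}.
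The boundary components, and curves parallel to them, are denoted by $\delta_1,\dots,\delta_4$ and called \textit{boundary curves}.
Twists along them are central.
Every other essential simple closed curve is the image of a line, and we identify it with the primitive direction vector $\pm a\in\Z^2$ of this line.
Such a \textit{non-boundary curve} has two holes on each side.
Two of them divide the holes in the same way if and only if they are congruent modulo $2$.

Put $\langle a,b\rangle=\det(a,b)$. Then $i(a,b)=2|\langle a,b\rangle|$.
A diffeomorphism of $\Sigma$, possibly permuting the holes, acts on non-boundary curves by a matrix in $GL(2;\Z)$.
This matrix is well defined up to sign, its determinant is the degree of the diffeomorphism, and every matrix occurs.
We orient $\Sigma$ so that $t_a$ acts by
\[
T_a(b)=b+2\langle a,b\rangle a .
\]
For $h\in GL(2;\Z)$ we have $hT_ah^{-1}=T_{ha}^{\det h}$.

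By a \textit{pair} we mean an ordered pair $(v,w)$ of non-boundary curves such that $\langle v,w\rangle$ is odd.
Given a pair and a non-boundary curve $c$, we always write
\[
n=\langle v,w\rangle,\qquad x=\langle v,c\rangle,\qquad y=\langle w,c\rangle .
\]
The product $nxy$ does not depend on the signs chosen for $v$, $w$ and $c$.
The trace of $T_vT_w$ is $2-4n^2$, and for $s\in\Z$,
\begin{equation}\label{eq: form}
\langle c,T_vT_w^{s}c\rangle=\langle c-2xv,\;c+2syw\rangle=-2\bigl(x^2+s(y^2+2nxy)\bigr).
\end{equation}

The \textit{Hurwitz moves} replace $(v,w)$ by $(T_vw,v)$ or by $(w,T_w^{-1}v)$.
They preserve $t_vt_w$ and $|n|$.
We write $(v,w)\equiv(v',w')$ if the pairs are related by Hurwitz moves; conjugation is not allowed here.

Completing $v$ to a basis of $\Z^2$ shows that $w$ is congruent to $pv$ modulo $n$ for a unique unit $p$ of $\Z/n$. Put
\[
\Pi(v,w)=\{\pm p,\pm p^{-1}\}\subset\Z/n .
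\]
This set is unchanged by changes of sign, by interchanging $v$ and $w$, and by the action of $GL(2;\Z)$.
It is also unchanged by Hurwitz moves, because $T_vw=w+2nv$.
It is the classical invariant of a $2$-bridge knot, and Asano and Takahashi \cite{AT} used it to classify the Lefschetz fibrations with just the two vanishing cycles $v$ and $w$.

\subsection{Positive Lefschetz fibrations and open book decompositions.}

For homologically non-trivial curves $c_1,\dots,c_\ell$ in $\Sigma$, let $X(c_1,\dots,c_\ell)$ be the Lefschetz fibration over $D^2$ with these vanishing cycles.
It is obtained from $\Sigma\times D^2$ by attaching $2$-handles along copies of the $c_i$ in distinct fibers over $\del D^2$, with framing $-1$ relative to the fiber.
The fibers are ordered so that the boundary $M$ has an open book with monodromy $t_{c_1}\cdots t_{c_\ell}$.
We identify $\Sigma$ with the reference page, so curves in $\Sigma$ are knots in $M$.

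The manifold $X(c_1,\dots,c_\ell)$ is a Stein filling of the contact structure supported by this open book \cite{LP,AO,Pl}.
Hurwitz moves change neither the manifold nor the identification of its boundary with $M$, and each $c_i\subset M$ bounds an embedded disk in it, namely a Lefschetz thimble \cite[Section 8.2]{GS}.

\subsection{Heegaard Floer homology.}\label{sec: HF}

Coefficients are in $\Z/2$.
For a closed oriented $3$-manifold $N$ containing a given closed oriented surface $S$, put
\[
\cH(N)=\bigoplus_{\langle c_1(\mathfrak{s}),[S]\rangle=-6}HF^+(-N,\mathfrak{s}).
\]
This space is finite-dimensional.
If $N=\del Z$, then $Z$ minus a ball is a cobordism from $-N$ to $S^3$.
Summing over the spin$^c$ structures with $\langle c_1,[S]\rangle=-6$, we obtain a map $\Phi_Z\colon\cH(N)\to HF^+(S^3)$.
In the same way, a $2$-handle attached along a knot in $N-S$, turning $(Z,N)$ into $(Z',N')$, gives a map $G\colon\cH(N')\to\cH(N)$.
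We have $\Phi_{Z'}=\Phi_Z\circ G$, and $G$ commutes with the action of any loop disjoint from the knot \cite{OS2}.
We use five further facts. In the last three, $[S]$ is the class of the genus $4$ surface mentioned.

\begin{itemize}
\item[(F1)] If $Z$ contains an embedded sphere of square $-1$, then $\Phi_Z=0$. Indeed, reversing the sign of $c_1$ on the sphere pairs off the spin$^c$ structures, and paired structures induce the same map by the blow-up formula \cite{OS2}.
\item[(F2)] If the handle has framing $\lambda$, and $N''$ is the surgery on the same knot with framing $\lambda+1$, then $G$ lies in an exact triangle with third term $\cH(N'')$ \cite[Section 9]{OS1}.
\item[(F3)] If $Z$ is a relatively minimal Lefschetz fibration over $D^2$ with closed fiber of genus $4$, then $\dim\cH(\del Z)=1$ and $\Phi_Z\neq0$ \cite[Theorem 5.3 and Lemma 5.5]{OS3}.
\item[(F4)] Cutting $N$ along a connected surface of genus $4$ and regluing does not change $\dim\cH(N)$ \cite[Lemma 4.1]{Ni}.
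\item[(F5)] Suppose that $N$ has a circle-valued Morse function with exactly two critical points and with connected fibers of genus $4$ and $5$. If the two vanishing cycles $a$, $b$ in the genus $5$ fiber have $i(a,b)>0$, then $\dim\cH(N)=i(a,b)$ \cite[Corollary 5]{Le}.
\end{itemize}

\subsection{Hyperbolic mapping tori.}

Let $Y$ be the hyperbolic mapping torus of a pseudo-Anosov map of the $4$-punctured sphere which fixes each puncture.

\begin{itemize}
\item[(G1)] For every $K$ there is $\epsilon>0$ with the following property. If all annular subsurface coefficients of the two invariant laminations are at most $K$, then every closed geodesic in the infinite cyclic cover dual to the fiber has length at least $\epsilon$. This is Minsky's Bounded Geometry Theorem \cite{Mi}; for our surface only annuli have to be considered.
\item[(G2)] The \textit{height} of a cusp torus is its area divided by the length of the slope bounding the fiber. The area and the height of a maximal cusp of $Y$ are both comparable, up to universal multiplicative constants, to the stable translation distance of the monodromy on the complex of arcs with an end at that puncture \cite[Theorem 1.2]{FS}.
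\item[(G3)] The \textit{normalized length} of a slope is its length divided by the square root of the area of the cusp torus. For every $\epsilon>0$ there is $L$ with the following property. Suppose that all closed geodesics of $Y$ have length at least $\epsilon$, and fill the four cusps along slopes of normalized length at least $L$. Then the result is hyperbolic, and the cores are isotopic to geodesics which are shorter than all other primitive closed geodesics \cite[Theorem 7.28]{FPS}.
\end{itemize}

\section{Main Results.}

From now on, homology spheres are integral.

\subsection{Handle decompositions of Stein fillings of homology $3$-spheres}

\begin{lemma}\label{lem: basis}
The boundary $M$ of $X(c_1,\dots,c_\ell)$ is a homology sphere if and only if $\ell=3$ and $[c_1],[c_2],[c_3]$ form a basis of $H_1(\Sigma;\Z)$.
In this case, oriented curves $a,b\subset\Sigma$ satisfy
\[
\lk(a,b^+)=-[a]\cdot[b],
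\]
where $b^+$ is a push-off of $b$ from the page and the dot product makes this basis orthonormal.
\end{lemma}

\begin{proof}
View $\Sigma$ as a flat disk with three holes.
Then $M$ is surgery on a $0$-framed unlink threading the holes, together with the $c_i$, which are $(-1)$-framed and lie in parallel planes.
The linking matrix is
\[
\Lambda=\begin{pmatrix}0&C\\ C^T&-I\end{pmatrix},
\]
where $C$ is the $3\times\ell$ matrix with columns $[c_i]$.
By the Cauchy--Binet formula, $|\det\Lambda|=\det(CC^T)$ is the sum of the squares of the $3\times3$ minors of $C$.
It equals $1$ exactly when a single triple of columns is independent and this triple is a basis.
A fourth column, being non-zero, could be exchanged into the triple to give a second independent one. This proves the first claim.

The upper left block of $\Lambda^{-1}$ is $(CC^T)^{-1}$, and $a$ and $b^+$ have linking number zero in $S^3$ with each other and with the $c_i$.
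Hence their linking number in $M$ is $-[a]^T(CC^T)^{-1}[b]=-(C^{-1}[a])^T(C^{-1}[b])$.
\end{proof}

\begin{proposition}\label{prop: handle}
Suppose that the boundary $M$ of $X=X(c_1,c_2,c_3)$ is a homology sphere.
If $M\cong S^3$, then $X\cong D^4$.
Otherwise $X$ is of Mazur type, and $X=X(\delta,v,w)$ for a boundary curve $\delta$ and a pair $(v,w)$.
\end{proposition}

\begin{proof}
The first case is Eliashberg's theorem \cite{El}, so let $M\not\cong S^3$.
The class of a non-boundary curve has even coordinate sum in the basis $[\delta_1],[\delta_2],[\delta_3]$.
By Lemma \ref{lem: basis}, some $c_i$ is therefore a boundary curve.
Its twist is central, so we may assume that $c_1=\delta_1$.
Number the other holes so that $c_2$ separates $\delta_2$ from $\delta_3$ and $\delta_4$.

The $1$-handles of $\Sigma\times D^2$ can be taken dual to any three disjoint arcs which cut $\Sigma$ into a disk.
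Choose one arc from $\delta_2$ to $\delta_4$ meeting $c_2$ once and missing $c_1$, and another from $\delta_1$ to $\delta_4$ meeting $c_1$ once.
Then $c_2$ cancels a $1$-handle without disturbing $c_1$, and $c_1$ cancels a second one.
One $1$-handle and one $2$-handle remain, so $\pi_1(X)$ is cyclic.
Since $X$ is acyclic by Lemma \ref{lem: basis}, it is contractible and of Mazur type.

Suppose that a second vanishing cycle is a boundary curve, say $c_2=\delta_2$.
By Lemma \ref{lem: basis}, $c_3$ separates $\delta_3$ from $\delta_4$.
An arc between these holes which meets $c_3$ once and misses $c_1$ and $c_2$ lets us cancel $c_3$ first, and then $c_2$ and $c_1$ as before.
This gives $M\cong S^3$, a contradiction.
Thus $c_2$ and $c_3$ are non-boundary curves.
Their homology classes are independent, so they are different modulo $2$, and $\langle c_2,c_3\rangle$ is odd.
\end{proof}

Conversely, let $(v,w)$ be a pair and $\delta=\delta_1$. We can number the other holes so that
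\begin{equation}\label{eq: classes}
[v]=[\delta_1]+[\delta_2],\qquad [w]=[\delta_1]+[\delta_3].
\end{equation}
Hence the boundary of $X(\delta,v,w)$ is a homology sphere.

\subsection{Factorizations and slice curves}

\begin{lemma}\label{lem: reduce}
Let $(v,w)$ and $(v',w')$ be pairs with $T_vT_w=\pm T_{v'}T_{w'}$, and let $c$ be $v'$ or $w'$.
If $(v,w)\not\equiv(v',w')$, then after Hurwitz moves on $(v,w)$ we have
\[
x^2+2nxy+y^2=n^2\qquad\text{and}\qquad nxy>0 .
\]
\end{lemma}

\begin{proof}
Both products have negative trace, so they are equal and $\langle v',w'\rangle^2=n^2$.
Applying \eqref{eq: form} with $s=1$ to both pairs gives the equation.
It continues to hold after Hurwitz moves, so we may assume that $|x|+|y|$ is minimal in the class of $(v,w)$.

Suppose that $nxy<0$ and $|x|\le|y|$.
Then $2y^2\ge x^2+y^2>2|nxy|$, so $|y|>|nx|$ and $|y+2nx|<|y|$.
The move to $(T_vw,v)$ replaces $y$ by $y+2nx$, contradicting minimality.
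If $nxy<0$ and $|y|\le|x|$, the other move replaces $x$ by $x+2ny$ and gives the same contradiction.

If $nxy=0$, then $c$ is $v$ or $w$.
After at most one move on each pair, $c$ is the first entry of both.
The second entries then have the same twist matrix, so they agree and $(v,w)\equiv(v',w')$.
\end{proof}

The next proposition is the key step.
Its proof compares exact triangles with intersection numbers of curves; see \cite{GhS} for another use of such a comparison.

\begin{proposition}\label{prop: slice}
Let $(v,w)$ and $(v',w')$ be pairs with $T_vT_w=\pm T_{v'}T_{w'}$, and let $X=X(\delta,v,w)$.
If one of the knots $v',w'\subset\del X$ bounds an embedded disk in $X$, then $(v,w)\equiv(v',w')$.
\end{proposition}

\begin{proof}
Let $c$ be the curve that bounds a disk, and suppose that the pairs are not equivalent.
By Lemma \ref{lem: reduce} we may assume that $nxy>0$ and $x^2+q=n^2$, where $q=y^2+2nxy$.
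Then $0<|x|<|n|$, and therefore
\begin{equation}\label{eq: q}
0<x^2<q .
\end{equation}

Glue to $\Sigma$ a connected surface $F$ of genus $2$ with four boundary components, obtaining a closed surface $\hS$ of genus $5$.
Compressing $\hS$ along a non-boundary curve $e\subset\Sigma$ gives a connected surface $\hS_e$ of genus $4$.
Let $Z_0$ be $\hS\times D^2$ with the Lefschetz handle along $\delta$, and with a $2$-handle attached along $c$ in the reference fiber with the fiber framing.
Let $Z_1$ and $Z_2$ be obtained by adding, in turn, the Lefschetz handles along $v$ and $w$.
With $S=\hS$ in Section \ref{sec: HF}, we have maps
\[
\cH(\del Z_2)\xrightarrow{\ G_2\ }\cH(\del Z_1)\xrightarrow{\ G_1\ }\cH(\del Z_0)\xrightarrow{\ \Phi_{Z_0}\ }HF^+(S^3)
\]
whose composition is $\Phi_{Z_2}$.
We show that it is both zero and non-zero.

\smallskip
\noindent\textit{Step 1: $\Phi_{Z_2}=0$.}
Since $n$ is odd, so is $x+y$. Hence $c$ is congruent to $v$ or $w$ modulo $2$, and $[c]$ is $\pm[v]$ or $\pm[w]$.
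Lemma \ref{lem: basis} gives $\lk(c,c^+)=-1$.
Now $Z_2$ is $X\cup(F\times D^2)$ with a handle attached along $c$, and $X$ is acyclic.
The core of this handle and the given disk thus form a sphere of square $-1$, and (F1) applies.

\smallskip
\noindent\textit{Step 2: if $G_1\ne0$, then $\Phi_{Z_0}\circ G_1\ne0$.}
Let $K$ be $\hS\times I$ with a $3$-dimensional $2$-handle attached along $c$.
The union of $\hS\times D^2$ and the handle along $c$ is $K\times I$, and $K$ is also $\hS_c\times I$ with a $1$-handle.
Therefore $Z_0$ is obtained by adding a $1$-handle to the Lefschetz fibration with fiber $\hS_c$ and the single non-separating vanishing cycle $\delta$.
By (F3), the connected sum formula for $S^1\times S^2$, and the definition of the $3$-handle map \cite{OS2}, the space $\cH(\del Z_0)$ has a basis $\theta_+,\theta_-$ with
\[
\zeta\theta_+=\theta_-,\qquad \zeta\theta_-=0,\qquad \Phi_{Z_0}(\theta_-)\neq0 ,
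\]
where $\zeta$ is a loop running once over the $1$-handle.
The image of $G_1$ is invariant under $\zeta$. If it is non-zero, it contains $\theta_-$.

\smallskip
\noindent\textit{Step 3: a lower bound for ranks.}
Let $\psi$ be an orientation-preserving diffeomorphism of $\hS$ which preserves $\Sigma$.
In the mapping torus $\hS\times[0,1]/(z,1)\sim(\psi(z),0)$, perform surgery on $c\times\{\frac13\}$ with the fiber framing, and call the result $N(\psi)$.
Put $r(\psi)=\dim\cH(N(\psi))$.
The boundaries of $Z_0$, $Z_1$, $Z_2$ are $N(t_\delta)$, $N(t_\delta t_v)$, $N(t_\delta t_vt_w)$, and $r(t_\delta)=2$ by Step 2.
The manifold $N(\psi)$ has a Morse function as in (F5), with vanishing cycles $c$ and $\psi^{-1}(c)$. Hence
\begin{equation}\label{eq: r}
r(\psi)=2|\langle c,\psi(c)\rangle|\qquad\text{whenever the right side is non-zero.}
\end{equation}

Let $e\subset\Sigma$ be a non-boundary curve.
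A Lefschetz handle along $e\times\{\frac23\}$ turns $N(\psi)$ into $N(\psi t_e)$; let $G$ be the associated map.
Let $N(\psi,e)$ be the surgery on the same curve with the fiber framing, and put $r(\psi,e)=\dim\cH(N(\psi,e))$.
By (F2),
\[
2\rank G=r(\psi)+r(\psi t_e)-r(\psi,e).
\]
Let $\sigma$ be an orientation-preserving diffeomorphism of $\hS$ preserving $\Sigma$ and $e$.
It extends over the compression body between $\hS$ and $\hS_e$, so $N(\psi\sigma,e)$ is obtained from $N(\psi,e)$ by regluing along $\hS_e$.
By (F4) and (F2), $r(\psi,e)=r(\psi\sigma,e)\le r(\psi\sigma)+r(\psi\sigma t_e)$. Thus
\begin{equation}\label{eq: rank}
2\rank G\ \ge\ r(\psi)+r(\psi t_e)-r(\psi\sigma)-r(\psi\sigma t_e).
\end{equation}

\smallskip
\noindent\textit{Step 4: $G_1$ is non-zero and $G_2$ is surjective.}
First take $\psi=t_\delta$ and $e=v$.
Let $\sigma$ be the half twist of $\Sigma$ with matrix $a\mapsto a-\langle v,a\rangle v$, extended over $F$ in any way.
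Then $\sigma(c)=c-xv$, $\sigma t_v(c)=c+xv$ and $t_v(c)=c+2xv$.
By \eqref{eq: r} and \eqref{eq: rank},
\[
2\rank G_1\ \ge\ 2+4x^2-2x^2-2x^2=2 .
\]
Next take $\psi=t_\delta t_v$, $e=w$ and $\sigma=t_w^{-1}$.
By \eqref{eq: form}, \eqref{eq: q} and \eqref{eq: r}, we have $r(\psi t_w^s)=4|x^2+sq|$ for $s=-1,0,1$. Hence
\[
2\rank G_2\ \ge\ 4x^2+4(x^2+q)-4(q-x^2)-4x^2=8x^2 .
\]
Since $\dim\cH(\del Z_1)=4x^2$, the map $G_2$ is surjective.

Steps 2 and 4 give $\Phi_{Z_2}\ne0$, which contradicts Step 1.
\end{proof}

\subsection{The examples and their symmetries}

Put
\[
\sR=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sL=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad
\sW=(\sL^2\sR^2)^k=\begin{pmatrix}1&2\\2&5\end{pmatrix}^{k}=\begin{pmatrix}*&j\\ j&d\end{pmatrix}
\]
for $k\ge1$.
The matrix $\sW$ is symmetric, has determinant $1$, and is the identity modulo $2$.
So $d\ge5$ is odd and $j^2\equiv-1\pmod d$.
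With $m=4d^2+1$, define
\[
v=(1,0),\quad u=(j,d),\quad w=t_u^{-1}t_v(u)=2dv+mu,\quad v'=t_vt_u^{-1}(v)=mv+2du .
\]
Then $\langle v,w\rangle=\langle v',u\rangle=dm$, which is odd; call it $n$.
By \eqref{eq: identity} with $A=t_v$ and $B=t_u$, we have $t_vt_w=t_{v'}t_u$.
Therefore
\[
X_k=X(\delta_1,v,w)\qquad\text{and}\qquad X_k'=X(\delta_1,v',u)
\]
are Stein fillings of the same contact homology sphere $(M_k,\xi_k)$.
We write $g=T_vT_w$ for the matrix of the monodromy.

\begin{lemma}\label{lem: Pi}
$\Pi(v,w)\neq\Pi(v',u)$.
\end{lemma}

\begin{proof}
Let $w$ be congruent to $pv$, and $v'$ to $p'u$, modulo $n$.
Modulo $d$ the vector $u$ equals $jv$, and $j^{-1}=-j$.
Hence in $\Z/n=\Z/d\times\Z/m$ we have $p=(j,2d)$ and $p'=(-j,2d)$.
Since $p^2=-1$, the set $\Pi(v,w)$ is $\{\pm p\}$.
But $p'\ne p$ because $2j\neq0$ in $\Z/d$, and $p'\neq-p$ because $4d\ne0$ in $\Z/m$.
\end{proof}

\begin{remark}\label{rem: gap}
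For $k=1$ the two pairs are $((1,0),(212,505))$ and $((121,50),(2,5))$.
They show where the argument of \cite{Ob} breaks down.
There the twists of a second factorization are assumed to be conjugate to $t_v$ and $t_w$ by elements of the subgroup generated by $t_v$ and $t_w$.
This subgroup preserves the lattice $\Z v+\Z w$, on which $\langle v,\cdot\,\rangle$ is divisible by $n$.
Since $\langle v,u\rangle=d<n$, no element of the subgroup carries $v$ or $w$ to $u$.
\end{remark}

\begin{lemma}\label{lem: hyperbolic}
For all large $k$, the manifold $M_k$ is hyperbolic and its binding consists of its four shortest primitive closed geodesics.
Infinitely many of the $M_k$ are distinct.
\end{lemma}

\begin{proof}
We first write $g$ as a positive word in $\sL$ and $\sR$, computing in $PSL(2;\Z)$.
Let $\sS=\sR^{-1}\sL\sR^{-1}=\sL^{-1}\sR\sL^{-1}$ be the rotation through a right angle.
Since $\sW$ is symmetric, $\sW^{-1}=\sS\sW\sS$.
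Hence $T_v=\sR^2$ and $T_u^{\pm1}=\sW\sL^{\mp2}\sS\sW\sS$.
Put $J=\sS\sR^2=\sL^{-2}\sS$ and $J'=\sS\sR^{-2}=\sL^2\sS$.
Then $g=T_vT_u^{-1}T_vT_uT_v^{-1}T_u$ is conjugate to $(J\sW J'\sW J\sW)^2$.
Now $\sW=\sL^2E\sR^2$ with $E=(\sR^2\sL^2)^{k-1}$, and
\[
U:=\sR^2J\sL^2=\sR\sL\sR\sL^2,\qquad V:=\sR^2J'\sL^2=\sR^2\sL\sR\sL .
\]
So $g$ is conjugate to $(UEVEUE)^2$.
This cyclic word has length $24k+6$, and all its exponents are $1$ or $2$.
In other words, the axis of $g$ in the hyperbolic plane crosses $24k+6$ edges of the Farey tessellation in each period, and every vertex lies on at most three of the crossed edges.

Let $Y_k$ be the complement of the binding.
It is hyperbolic, because $|\operatorname{tr}g|>2$ and the monodromy is therefore pseudo-Anosov.
We check the two hypotheses of (G3).

\smallskip
\noindent\textit{Closed geodesics.}
The annular coefficient at a curve $a$ is bounded in terms of the number of crossed edges at the vertex $a$.
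By (G1), the closed geodesics of $Y_k$ having intersection number zero with the fiber have length bounded below independently of $k$.

Let $\gamma$ be a closed geodesic with non-zero intersection number.
A pleated surface properly homotopic to the fiber must meet $\gamma$.
The surface has area $4\pi$, so through each of its points there is an essential loop of length at most a universal constant $\ell_0$.
If $\gamma$ were shorter than a suitable universal constant, it would have a Margulis tube of radius greater than $\ell_0$.
An essential loop of the fiber would then lie in this tube, and would be homotopic to a non-zero power of the core.
This is impossible, since the loop has intersection number zero with the fiber and the core does not.

\smallskip
\noindent\textit{Filling slopes.}
Each crossed edge separates the Farey graph, so an edge path joining its two sides contains one of its endpoints.
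The stable translation distance of $g$ on the Farey graph is therefore at least $(24k+6)/3$.
An essential arc in $\Sigma$ is disjoint from a unique non-boundary curve, and disjoint arcs give curves at Farey distance at most $2$.
So the stable translation distances in (G2) tend to infinity with $k$.
By (G2), the area of each maximal cusp tends to infinity, and so does its height divided by the square root of its area.
A meridian of the binding meets the boundary of the fiber once, so its length is at least the height.
Thus the normalized lengths of the meridians tend to infinity.

\smallskip
The first claim now follows from (G3).
By Mostow rigidity $M_k$ then determines $Y_k$, and the cusp areas of the $Y_k$ are unbounded. This gives the second claim.
\end{proof}

\begin{proposition}\label{prop: rigid}
For all large $k$, every diffeomorphism $f$ of $M_k$ preserves orientation and is isotopic to one which maps the page $\Sigma$ to itself.
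\end{proposition}

\begin{proof}
The map $f$ is isotopic to an isometry \cite{Ga}.
By Lemma \ref{lem: hyperbolic} we may thus assume that it preserves the binding, say $f(\delta_i)=\varepsilon_i\delta_{\pi(i)}$ with $\varepsilon_i=\pm1$.
In the orthonormal basis $[\delta_1],[v],[w]$ of Lemma \ref{lem: basis}, the classes $[\delta_1],\dots,[\delta_4]$ are, by \eqref{eq: classes},
\[
(1,0,0),\quad(-1,1,0),\quad(-1,0,1),\quad(1,-1,-1).
\]
So the linking numbers $l_{ij}$ of the binding components are
\[
l_{12}=l_{13}=1,\qquad l_{14}=l_{23}=-1,\qquad l_{24}=l_{34}=2 .
\]
Their absolute values force $\pi$ to be the identity or the transposition $(2\,3)$.
Both permutations preserve all the $l_{ij}$.
Hence $\varepsilon_i\varepsilon_j=\deg f$ for all $i\ne j$.
Multiplying these equations over the three pairs in $\{1,2,3\}$ gives $\deg f=1$, so all the $\varepsilon_i$ are equal.
Thus $f$ preserves the oriented binding up to an overall reversal.
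The fiber surface of an oriented fibered link is unique up to isotopy, and the proposition follows.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm: counter}]
Take $k$ large, and suppose that $f\colon X_k'\to X_k$ is a diffeomorphism.
Both boundaries are identified with $M_k$.
By Proposition \ref{prop: rigid}, after an isotopy in a collar we may assume that $f(\Sigma)=\Sigma$.
Let $h\in GL(2;\Z)$ be the matrix of $f|_\Sigma$.

Since $f$ preserves the orientation of $M_k$, it preserves the two sides of $\Sigma$ if $\det h=1$ and interchanges them if $\det h=-1$.
Hence $hgh^{-1}=\pm g^{\det h}$.
Substituting $g=T_{v'}T_u$, we find that
\[
\pm g=T_{hv'}T_{hu}\quad\text{if }\det h=1,\qquad\pm g=T_{hu}T_{hv'}\quad\text{if }\det h=-1 .
\]
The knot $u$ bounds a thimble in $X_k'$, so $hu=f(u)$ bounds a disk in $X_k$.
By Proposition \ref{prop: slice}, the pair $(v,w)$ is equivalent to $(hv',hu)$ or to $(hu,hv')$.
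In either case $\Pi(v,w)=\Pi(v',u)$, contradicting Lemma \ref{lem: Pi}.
Thus $X_k$ and $X_k'$ are not diffeomorphic.
By Lemma \ref{lem: hyperbolic}, infinitely many manifolds $M_k$ occur.
\end{proof}

\begin{remark}
We have not computed how large $k$ must be.
For every $k\geq1$, Proposition \ref{prop: slice} and Lemma \ref{lem: Pi} already show that the identity of $M_k$ does not extend to a diffeomorphism $X_k'\to X_k$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm: true}]
The first sentence of (1) follows from Theorem \ref{thm: Wendl}, Lemma \ref{lem: basis} and Proposition \ref{prop: handle}.
Compact contractible $4$-manifolds with the same boundary are homeomorphic \cite{Fr,Bo}, which gives the second.

For (2), the same results show that any two Stein fillings have the form $X(\delta,v,w)$ and $X(\delta',v',w')$, with $\varphi=t_\delta t_vt_w=t_{\delta'}t_{v'}t_{w'}$.
Boundary twists act trivially on curves, so $T_vT_w=\pm T_{v'}T_{w'}$.
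If $(v,w)\not\equiv(v',w')$, Lemma \ref{lem: reduce} gives the positive solution $(|x|,|y|)$ of \eqref{eq: dioph}.
If $(v,w)\equiv(v',w')$, then $t_vt_w=t_{v'}t_{w'}$. So $\delta=\delta'$, and the two fillings are diffeomorphic.

Finally, let $(x,y)$ be a positive solution of \eqref{eq: dioph}, and put $e=\gcd(x,y)$.
Then $e$ divides $n$. Write $(x,y,n)=e(x_0,y_0,n_0)$.
The equation becomes $x_0^2+y_0^2=n_0(n_0-2ex_0y_0)$.
So $n_0>1$ is an odd divisor of a sum of two coprime squares, and its prime factors are congruent to $1$ modulo $4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The Stein fillings $X_k$ and $X_k'$ are symplectic fillings, and they are minimal because they are contractible.
Now apply Theorem \ref{thm: true}(1) and the proof of Theorem \ref{thm: counter}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ak} S. Akbulut, \textit{A fake compact contractible $4$-manifold}, J. Differential Geom. \textbf{33} (1991), 335--356.

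\bibitem{AO} S. Akbulut and B. Ozbagci, \textit{Lefschetz fibrations on compact Stein surfaces}, Geom. Topol. \textbf{5} (2001), 319--334; erratum, 939--945.

\bibitem{AR} S. Akbulut and D. Ruberman, \textit{Absolutely exotic compact $4$-manifolds}, Comment. Math. Helv. \textbf{91} (2016), 1--19.

\bibitem{AT} N. Asano and N. Takahashi, \textit{Stein fillings of planar contact $3$-manifolds with relative trisection genus $2$}, arXiv:2606.10764.

\bibitem{Au} D. Auroux, \textit{Factorizations in $SL(2,\Z)$ and simple examples of inequivalent Stein fillings}, arXiv:1311.0847.

\bibitem{Ba} R. \.{I}. Baykur, \textit{Planar contact $3$-manifolds with infinitely many Stein fillings}, arXiv:2607.21303.

\bibitem{Bo} S. Boyer, \textit{Simply-connected $4$-manifolds with a given boundary}, Trans. Amer. Math. Soc. \textbf{298} (1986), 331--357.

\bibitem{DS} A. Degtyarev and N. Salepci, \textit{Products of pairs of Dehn twists and maximal real Lefschetz fibrations}, Nagoya Math. J. \textbf{210} (2013), 83--132.

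\bibitem{El} Y. Eliashberg, \textit{Filling by holomorphic discs and its applications}, Geometry of low-dimensional manifolds 2, London Math. Soc. Lecture Note Ser. \textbf{151} (1990), 45--67.

\bibitem{FM} B. Farb and D. Margalit, \textit{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{Fr} M. Freedman, \textit{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{FPS} D. Futer, J. Purcell and S. Schleimer, \textit{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. \textbf{26} (2022), 1077--1188.

\bibitem{FS} D. Futer and S. Schleimer, \textit{Cusp geometry of fibered $3$-manifolds}, Amer. J. Math. \textbf{136} (2014), 309--356.

\bibitem{Ga} D. Gabai, \textit{The Smale conjecture for hyperbolic $3$-manifolds: $\mathrm{Isom}(M^3)\simeq\mathrm{Diff}(M^3)$}, J. Differential Geom. \textbf{58} (2001), 113--149.

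\bibitem{GhS} P. Ghiggini and G. Spano, \textit{Knot Floer homology of fibred knots and Floer homology of surface diffeomorphisms}, arXiv:2201.12411.

\bibitem{Gi} E. Giroux, \textit{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the ICM, Vol. II (Beijing, 2002), 405--414.

\bibitem{GS} R. Gompf and A. Stipsicz, \textit{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem{HMP} K. Hayden, T. Mark and L. Piccirillo, \textit{Exotic Mazur manifolds and knot trace invariants}, arXiv:1908.05269.

\bibitem{H4} \textit{Homotopy four-spheres I. Stein splittings and torus surgeries}, arXiv:2612.37055.

\bibitem{KL} A. Kaloti and Y. Li, \textit{Stein fillings of contact $3$-manifolds obtained as Legendrian surgeries}, arXiv:1307.4726.

\bibitem{Le} Y. Lekili, \textit{Heegaard Floer homology of broken fibrations over the circle}, Adv. Math. \textbf{244} (2013), 268--302. Numbering as in arXiv:0903.1773.

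\bibitem{Li} P. Lisca, \textit{On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. \textbf{360} (2008), 765--799.

\bibitem{LP} A. Loi and R. Piergallini, \textit{Compact Stein surfaces with boundary as branched covers of $B^4$}, Invent. Math. \textbf{143} (2001), 325--348.

\bibitem{Mc} D. McDuff, \textit{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem{Mi} Y. Minsky, \textit{Bounded geometry for Kleinian groups}, Invent. Math. \textbf{146} (2001), 143--192.

\bibitem{Ni} Y. Ni, \textit{Heegaard Floer homology and fibred $3$-manifolds}, Amer. J. Math. \textbf{131} (2009), 1047--1063. Numbering as in arXiv:0706.2032.

\bibitem{Ob} T. Oba, \textit{Stein fillings of homology $3$-spheres and mapping class groups}, arXiv:1407.5257.

\bibitem{OS1} P. Ozsv\'ath and Z. Szab\'o, \textit{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004), 1159--1245.

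\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, \textit{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

\bibitem{OS3} P. Ozsv\'ath and Z. Szab\'o, \textit{Holomorphic triangle invariants and the topology of symplectic four-manifolds}, Duke Math. J. \textbf{121} (2004), 1--34.

\bibitem{Pl} O. Plamenevskaya, \textit{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. \textbf{11} (2004), 547--561.

\bibitem{PV} O. Plamenevskaya and J. Van Horn-Morris, \textit{Planar open books, monodromy factorizations and symplectic fillings}, Geom. Topol. \textbf{14} (2010), 2077--2101.

\bibitem{We} C. Wendl, \textit{Strongly fillable contact manifolds and $J$-holomorphic foliations}, Duke Math. J. \textbf{151} (2010), 337--384.

\end{thebibliography}

\end{document}
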